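\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title[The Novikov equation with bounded data]{Global conservative solutions of the Novikov equation with bounded data, and their sharp growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Novikov equation has a unique global conservative solution for every initial datum in the uniformly local space $W^{1,4}_{\ul}(\R)$, with no decay, periodicity or sign condition. The amplitude of the solution grows at most like $\sqrt t$, and for generic data it grows exactly at this rate. We also give an explicit formula for the solution and show that energy can concentrate only at countably many times.
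\end{abstract}

\noindent{\small 2020 \textit{Mathematics Subject Classification:} 35A01, 35A02, 35B40, 35D30, 37K10.}

\section{Introduction}

The subject of this paper is the Cauchy problem for the Novikov equation
\begin{equation}\label{nov}
m_t+u^2m_x+3uu_xm=0,\qquad m=u-u_{xx},\qquad x\in\R,\quad t>0,
\end{equation}
with initial data that do not decay at infinity. Novikov \cite{Nov} found the equation while classifying integrable relatives of the Camassa--Holm (CH) equation \cite{CH}, and Hone and Wang \cite{HW} gave its $3\times3$ Lax pair. Like the CH equation, it has peaked solitary waves, the peakons $\pm\sqrt c\,e^{-|x-ct|}$, and its smooth solutions can break in finite time.

For the CH equation, the conservative continuation past breaking was constructed by Bressan and Constantin \cite{BC}, and its uniqueness was proved by Bressan, Chen and Zhang \cite{BCZ}. Chen, Chen and Liu \cite{CCL} developed the corresponding theory for \eqref{nov} in $H^1(\R)\cap W^{1,4}(\R)$. Later work produced a Lipschitz metric \cite{CCCS}, a two-component extension \cite{KR} and a description of the first cusp \cite{KKKS}. The global theory of \cite{CCL} rests on the conserved integrals
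\[
\mathcal E=\int(u^2+u_x^2)\,dx,\qquad \mathcal F=\int\Big(u^4+2u^2u_x^2-\frac13u_x^4\Big)dx,
\]
which bound the solution uniformly in time.

For a wave field that fills the whole line these integrals diverge. Their local versions do not close an estimate, because each flux has higher degree than its density. Whether an integrable equation can be solved globally for such data is a well-known question, raised by Deift \cite{De} for the KdV equation with almost periodic data; see \cite{CKV,KKZ,Kl} for recent progress on the KdV and Schr\"odinger equations. For the CH equation, conservative solutions have been obtained for periodic data \cite{HR}, for data with limits at $\pm\infty$ \cite{GHR} and for step-like data \cite{EK}. For \eqref{nov} there is a Riemann--Hilbert method on a constant background \cite{BSZ}, but we know of no global result for general bounded data.

We show that all such data have global solutions, and we determine how large these solutions can become. Write \eqref{nov} as
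\begin{equation}\label{weak}
u_t+u^2u_x=H,\qquad u(0,x)=u_0(x),
\end{equation}
and use the notation
\begin{gather*}
H=-\partial_xP_1-P_2,\qquad R=u^3-P_1-\partial_xP_2,\\
P_1=\tfrac12e^{-|x|}*\big(\tfrac32uu_x^2+u^3\big),\qquad P_2=\tfrac14e^{-|x|}*u_x^3 .
\end{gather*}
The spaces $L^q_{\ul}$ and $W^{1,4}_{\ul}$ carry the norms
\[
\|f\|_{L^q_{\ul}}=\sup_x\|f\|_{L^q(x,x+1)},\qquad
\|u\|_*=\sup_x\Big(\int_x^{x+1}(u^4+u_x^4)\Big)^{1/4}.
\]
In particular, every bounded Lipschitz function belongs to $W^{1,4}_{\ul}$.

\begin{definition}\label{def}
A continuous function $u$ on $[0,T]\times\R$ is a \emph{conservative solution} of \eqref{weak} if the following hold.
\begin{itemize}
\item[1.] $u(0,\cdot)=u_0$ and $\sup_{t\le T}\|u(t)\|_*<\infty$.
\item[2.] The equation in \eqref{weak} holds in the sense of distributions.
\item[3.] For every $\varphi\in C_c^1([0,T)\times\R)$,
\begin{equation}\label{bal}
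\iint\big[u_x^4(\varphi_t+u^2\varphi_x)+4Ru_x^3\varphi\big]\,dx\,dt+\int u_{0,x}^4\,\varphi(0,x)\,dx=0 .
\end{equation}
\end{itemize}
The solution is \emph{global} if it is defined, and has these properties, for every $T$.
\end{definition}

Our first result is the following.

\begin{theorem}\label{main}
Let $u_0\in W^{1,4}_{\ul}(\R)$ and $M=\|u_0\|_*$. Then \eqref{weak} has a global conservative solution, which is unique on every interval $[0,T]$. It has the following properties.
\begin{itemize}
\item[1.] With an absolute constant $C$,
\begin{equation}\label{upper}
\|u(t)\|_{L^\infty}+\|u(t)\|_*\le CM(1+M^2t)^{1/2}\qquad\text{for all }t\ge0 .
\end{equation}
The solution is H\"older continuous with exponent $3/4$ on $[0,T]\times\R$. If $u_0\in H^1(\R)$, then $\|u(t)\|_{H^1}$ is constant.
\item[2.] There is a weakly continuous family of Radon measures $\mu_t$ with absolutely continuous part $u_x^4(t,x)\,dx$. Its singular part vanishes for all but countably many $t$.
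\item[3.] Let $u_0^n$ be bounded in $W^{1,4}_{\ul}$. If $u_0^n\to u_0$ in $W^{1,4}_{\loc}$, then $u^n\to u$ locally uniformly. If $u_0^n\to u_0$ in $W^{1,4}_{\ul}$, then $u^n\to u$ uniformly on $[0,T]\times\R$.
\item[4.] Let $p_0=u_0+u_{0,x}$, and let $K_0$ be the bounded operator on $L^2(e^{-y}dy)$ with kernel
\begin{equation}\label{K0}
K_0(y,y')=\begin{cases}p_0(y)p_0(y')-\frac12p_0(y)^2e^{y'-y},&y'<y,\\[1mm] \frac12p_0(y')^2e^{y-y'},&y'>y.\end{cases}
\end{equation}
Fix $t\ge0$ and $z\in\R$. Among the functions $e^{tK_0}g$, where $g\in L^2(e^{-y}dy)$ and $g(y)=e^y$ for $y<z$, exactly one, $h$, has least norm in $L^2(\R)$, and
\begin{equation}\label{formula}
u(t,X)=e^{-X}\int p_0h\,dy\qquad\text{at}\qquad X=\tfrac12\log\big(2\|h\|_{L^2}^2\big).
\end{equation}
As $z$ runs through $\R$, so does $X$.
\end{itemize}
\end{theorem}

The theorem covers periodic, quasi-periodic, step-like and bounded random data of any size and sign. By Part 3, if the translates of $u_0$ are relatively compact in $W^{1,4}_{\ul}$, then $u(t,\cdot)$ is almost periodic for every $t$. Negative times are handled by the symmetry $u(t,x)\mapsto u(-t,-x)$.

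Our second result says that the growth allowed by \eqref{upper} does occur, and is typical. Let $\mathcal S$ be the set $\{\|u_0\|_*\le1\}$ with the topology of $W^{1,4}_{\loc}$. It is a separable, completely metrizable space.

\begin{theorem}\label{sharp}
There are absolute constants $C_*\ge1$ and $c_*>0$ with the following properties.
\begin{itemize}
\item[1.] For every $N\ge1$ there are a sum $v_0$ of $2N$ peakons with $\|v_0\|_*\le C_*$, and a time $t_N\in[N,C_*N]$, at which the conservative solution is a single peakon:
\[
v(t_N,x)=\pm\sqrt c\,e^{-|x-x_0|},\qquad c\ge2N .
\]
\item[2.] For all $u_0$ in a dense $G_\delta$ subset of $\mathcal S$, which contains smooth functions,
\[
c_*\sqrt{1+t}\le\|u(t)\|_{L^\infty}\le C_*\sqrt{1+t}\qquad\text{for all }t\ge0 .
\]
\end{itemize}
\end{theorem}

Thus a wave train of unit height and length of order $t$ can deliver all of its energy to one crest in time $t$. By scaling, arbitrarily small bounded data produce unbounded solutions. The spectral parameters of the solutions in Part 1 stay in a fixed bounded set, so \eqref{upper} cannot be obtained by bounding the amplitude in terms of the conserved spectral radius. Adding up the amplitudes of many solitons at one point is familiar from the focusing Schr\"odinger equation \cite{BLM}. The main work here is to keep the initial train bounded while the focusing time is only of order $N$. We do not know whether almost periodic data can produce unbounded solutions.

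Theorem \ref{main} also adds to the finite energy theory. The wave speed $u^2$ degenerates at $u=0$, and \cite[Remark 4.1]{CCL} leaves open the possibility that energy stays concentrated there for a set of times of positive measure. Part 2 rules this out. This is what allows us to impose \eqref{bal} on the function $u_x^4$, whereas \cite{CCL} imposes it on a measure. The difference matters for uniqueness; see Remark \ref{rem}.

The proof of \eqref{upper} goes as follows. Along characteristics, the equation becomes a polynomial system for two unknowns. This system is a Lax equation, with an orthogonal propagator $Q(t)$ such that $Q(t)e^{tK_0}$ is triangular. Factorizations of this kind go back to Symes \cite{Sy} for the Toda lattice, and Li \cite{Li} used one for the CH equation with decaying data. In our case $K_0$ is in general unbounded on $L^2$, but it is bounded after conjugation by an exponential weight, as in \cite{CT}. Comparing two such weights, we show that $Q(t)$ has a light cone whose speed depends on the initial data alone. This differs from bounds of Lieb--Robinson type such as \cite{IST}, whose speed comes from a bound on the solution that is already available. Only the energy inside the cone can reach a given point, which gives \eqref{upper}. Formula \eqref{formula}, which is in the spirit of G\'erard's formula for the Benjamin--Ono equation \cite{Ge}, is a by-product.

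The uniqueness proof uses the energy variable of \cite{BCZ,CCL} and a commutator estimate as in \cite{DL}. Theorem \ref{sharp} uses the multipeakon formulas of Hone, Lundmark and Szmigielski \cite{HLS} with complex eigenvalues, an extension due to Kardell and Lundmark \cite{KL}.

Section 2 collects some identities and estimates, and Section 3 derives the semi-linear system. Section 4 contains the light cone estimate and constructs the solution. Uniqueness is proved in Section 5, and Theorem \ref{sharp} in Section 6.

\section{Balance laws and some estimates}

For $u\in W^{1,4}_{\ul}$ put
\[
A_+(x)=\int_x^\infty e^{x-x'}(u+u_x)^3\,dx',\qquad A_-(x)=\int_{-\infty}^xe^{x'-x}(u-u_x)^3\,dx' .
\]
Since $\frac32uu_x^2+u^3\pm\frac12u_x^3=\frac12(u\pm u_x)^3+\frac12\big(u^3\mp(u^3)_x\big)$, an integration by parts gives
\begin{equation}\label{HR}
H=\tfrac14(A_--A_+),\qquad R=\tfrac12u^3-\tfrac14(A_++A_-).
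\end{equation}
The equation satisfied by $P_1$ gives
\begin{equation}\label{Hx}
H_x=\tfrac32uu_x^2+R .
\end{equation}
For smooth solutions it follows that $u_{xt}+u^2u_{xx}=R-\frac12uu_x^2$, and hence $(u_x^4)_t+(u^2u_x^4)_x=4Ru_x^3$. This is the balance law \eqref{bal}.

From $u(x)=\int_{-\infty}^xe^{x'-x}(u+u_x)\,dx'$ and H\"older's inequality we get
\begin{equation}\label{basic}
\|u\|_{L^\infty}\le C\|u\|_*,\qquad \|u\|_*\asymp\|u+u_x\|_{L^4_{\ul}},\qquad \|H\|_{L^\infty}+\|R\|_{L^\infty}\le C\|u\|_*^3 .
\end{equation}
Here $\asymp$ denotes two-sided bounds with absolute constants. Conservative solutions are preserved by translations and by the scaling
\begin{equation}\label{scale}
u(t,x)\mapsto a\,u(a^2t,x).
\end{equation}

\begin{lemma}\label{schur}
If $|k(y,z)|\le f(y)g(z)e^{-|y-z|/4}$, then the integral operators with kernels $k$ and $|k|$ have norm at most $C\|f\|_{L^2_{\ul}}\|g\|_{L^2_{\ul}}$ on $L^2(\R)$.
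\end{lemma}
\begin{proof}
On $[i,i+1]\times[j,j+1]$ the kernel has $L^2$ norm at most $C\|f\|_{L^2_{\ul}}\|g\|_{L^2_{\ul}}e^{-|i-j|/4}$. Apply Young's inequality on $\mathbb Z$.
\end{proof}

\section{Semi-linear system for smooth solutions}

Let $X(t,y)$ be the characteristic starting at $y$, and set $U=u(t,X)$, $\alpha=X_y^{1/4}$ and $b=\alpha\,u_x(t,X)$. With $H$, $R$ and $A_\pm$ evaluated at $(t,X)$, we have
\begin{equation}\label{lag}
X_t=U^2,\quad U_t=H,\qquad X_y=\alpha^4,\quad U_y=\alpha^3b,\qquad \alpha_t=\tfrac12Ub,\quad b_t=R\alpha .
\end{equation}
Wave breaking corresponds to a zero of $\alpha$. After a relabeling of the characteristics, the unknowns $\xi,v$ of \cite{CCL} are polar coordinates for this pair: $(\alpha,b)=\xi^{1/4}(\cos\frac v2,\sin\frac v2)$.

We introduce
\begin{equation}\label{rs}
\beta=U\alpha+b,\qquad r=e^{X/2}\alpha,\qquad s=e^{-X/2}\beta,
\end{equation}
and
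\[
I(t,y)=\int_{-\infty}^yr^3s\,dz,\qquad J(t,y)=\int_y^\infty rs^3\,dz .
\]
Then $(e^{2X})_y=2r^4$ and $(e^XU)_y=r^3s$, so that
\begin{equation}\label{XU}
e^{2X}=2\int_{-\infty}^yr^4\,dz,\qquad U=e^{-X}I .
\end{equation}
A change of variables gives $A_+=e^XJ$. By \eqref{HR} and \eqref{lag},
\begin{equation}\label{ab}
\alpha_t=\tfrac12U\beta-\tfrac12U^2\alpha,\qquad \beta_t=\tfrac12U^2\beta-\tfrac12A_+\alpha .
\end{equation}
We obtain the closed system
\begin{equation}\label{semi}
r_t=\tfrac12Is,\qquad s_t=-\tfrac12Jr,\qquad r(0,y)=e^{y/2},\qquad s(0,y)=e^{-y/2}p_0(y).
\end{equation}
The passage from \eqref{lag} to \eqref{semi} needs only that $X$ and $U$ are absolutely continuous in $y$, and that $X-y$ and $U$ are bounded. We shall use it again in Section 5.

\section{Global existence}

We now take \eqref{semi} as the starting point. By \eqref{scale} we may assume $M\le1$.

\subsection{Local solutions of the semi-linear system}

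Put $\rho=e^{-y/2}r$ and $\sigma=e^{y/2}s$. Let $\mathcal B$ be the Banach space of pairs $(r,s)$ with $\rho,\sigma\in L^4_{\ul}$. Then \eqref{semi} reads
\begin{equation}\label{semi2}
\rho_t=\frac\sigma2\int_{-\infty}^ye^{z-y}\rho^3\sigma\,dz,\qquad \sigma_t=-\frac\rho2\int_y^\infty e^{y-z}\rho\sigma^3\,dz .
\end{equation}
The right-hand side is a continuous polynomial map on $\mathcal B$. Hence there is a unique maximal solution on an interval $[0,T^*)$. It is real analytic in $t$, also at $t=0$, and its norm is unbounded if $T^*<\infty$.

For each $y$, the functions $I(\cdot,y)$ and $J(\cdot,y)$ are analytic. We choose the representative of $(r,s)$ that solves the linear system \eqref{semi}, with these coefficients, at every $y$. Then $r(\cdot,y)$ and $s(\cdot,y)$ are analytic as well.

Define $X$ and $U$ by \eqref{XU}, and $\alpha,\beta,b$ by \eqref{rs}. Put
\[
A_+=\int_y^\infty e^{X(y)-X(z)}\alpha\beta^3\,dz=e^XJ,\qquad A_-=\int_{-\infty}^ye^{X(z)-X(y)}\alpha(2U\alpha-\beta)^3\,dz,
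\]
and define $H$ and $R$ by \eqref{HR} with $u=U$.

\begin{lemma}\label{local}
On compact subintervals of $[0,T^*)$, the function $X-y$ is nonnegative and bounded, and \eqref{lag} holds.
\end{lemma}
\begin{proof}
We have $\partial_t\big(2\int_{-\infty}^yr^4\big)=4\int_{-\infty}^yII_y=2I^2$. So $X$ is well defined and analytic in $t$, with $X_t=U^2$ and $X\ge y$. The upper bound follows from $e^{2(X-y)}\le C\|\rho\|^4_{L^4_{\ul}}$. Differentiating \eqref{XU} in $y$ gives $X_y=\alpha^4$ and $U_y=\alpha^3b$.

Next, using $r^4=\frac12(e^{2X})_y$ and $J_y=-rs^3$,
\[
I_t=\int_{-\infty}^y\big(\tfrac32Ir^2s^2-\tfrac12Jr^4\big)dz=-\tfrac14e^{2X}J+\int_{-\infty}^ye^X\big(\tfrac32U\alpha^2\beta^2-\tfrac14\alpha\beta^3\big)dz .
\]
The last integrand equals $\frac14e^X\alpha(2U\alpha-\beta)^3+(e^XU^3)_y$. Hence $I_t=e^X(H+U^3)$, that is, $U_t=H$. Finally \eqref{semi} gives \eqref{ab}, and the last two equations in \eqref{lag} follow.
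\end{proof}

\subsection{The Lax equation and its light cone}

Let $p=rs$, so that $p(0,\cdot)=p_0$. Define integral operators $V(t)$, $B(t)$ and $K(t)=V(t)+B(t)$ by the kernels
\[
V(y,z)=p(y)p(z)\mathbf 1_{z<y},\qquad B(y,z)=\tfrac12r^2(y)s^2(z)\mathbf 1_{z>y}-\tfrac12s^2(y)r^2(z)\mathbf 1_{z<y}.
\]
The kernel of $B$ is antisymmetric, and $K(0)$ is the operator $K_0$ in \eqref{K0}.

Let $L^2_\theta=\{f:e^{-\theta y}f\in L^2\}$. We write $\langle f,g\rangle=\int fg$, let $\|\cdot\|$ be the $L^2$ norm, and denote transposes by $*$. By Lemma \ref{schur}, $B(t)$ is bounded on $L^2_\theta$ for $|\theta|\le\frac12$, and $V(t)$ is bounded on $L^2_\theta$ for $\frac14\le\theta\le\frac12$. Both are $C^1$ in $t$ in operator norm. Since $M\le1$, there is an absolute constant $c_0$ with
\begin{equation}\label{c0}
\|K_0\|_{L^2_\theta\to L^2_\theta}\le c_0\quad\big(\theta=\tfrac14,\tfrac12\big),\qquad \|B(0)\|_{L^2\to L^2}\le c_0 .
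\end{equation}

\begin{lemma}\label{lax}
We have $(r^2)_t=Vr^2$, $p_t=-Bp$ and $K_t=VK-KV$.
\end{lemma}
\begin{proof}
From \eqref{semi},
\[
(r^2)_t=Ip=Vr^2,\qquad (s^2)_t=-Jp=-V^*s^2,\qquad p_t=\tfrac12Is^2-\tfrac12Jr^2=-Bp .
\]
Put $\Delta(y,z)=r(y)s(z)-s(y)r(z)$. The kernel of $K$ is
\[
K(y,z)=\tfrac12r^2(y)s^2(z)-\tfrac12\Delta(y,z)^2\,\mathbf 1_{z<y}.
\]
We check the Lax equation for each of the two kernels separately; all the integrals involved converge absolutely. For the first kernel it follows from the equations for $r^2$ and $s^2$. For the second we must show that, for $z<y$,
\begin{equation}\label{lax2}
\partial_t\Delta(y,z)^2=\int_z^yp(\zeta)\big[p(y)\Delta(\zeta,z)^2-p(z)\Delta(y,\zeta)^2\big]d\zeta .
\end{equation}
Let $(r_1,s_1)$, $(r_2,s_2)$ and $(r,s)$ be the values at $y$, $z$ and $\zeta$. By \eqref{semi},
\[
2\Delta_t(y,z)=\big(I(y)-I(z)\big)s_1s_2+\big(J(y)-J(z)\big)r_1r_2=\int_z^yp(\zeta)\,(r^2s_1s_2-s^2r_1r_2)\,d\zeta .
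\]
Therefore \eqref{lax2} follows from the identity
\[
(r_1s_2-s_1r_2)(r^2s_1s_2-s^2r_1r_2)=r_1s_1(rs_2-sr_2)^2-r_2s_2(r_1s-s_1r)^2 .\qedhere
\]
\end{proof}

Let $Q(t)$ solve $Q_t=-BQ$ with $Q(0)=\mathrm{Id}$. It is bounded and invertible on each $L^2_\theta$ with $|\theta|\le\frac12$, and these realizations agree on intersections. We have $Q^*=Q^{-1}$, so $Q$ is orthogonal on $L^2$. Since $VK-KV=KB-BK$, Lemma \ref{lax} gives, on $L^2_{1/4}$ and $L^2_{1/2}$,
\begin{equation}\label{fact}
K(t)=QK_0Q^{-1},\qquad\text{and}\qquad \Gamma(t):=Q(t)e^{tK_0}\ \text{ satisfies }\ \Gamma_t=V\Gamma .
\end{equation}
For each $z$, the operator $V$ preserves the functions supported in $[z,\infty)$. Hence so do $\Gamma$ and $\Gamma^{-1}$, and $\Gamma^*$ preserves the functions supported in $(-\infty,z]$.

The next lemma is the key estimate. Its constants do not involve the size of the solution at positive times.

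\begin{lemma}[Light cone]\label{cone}
Let $0\le t<T^*$, $f\in L^2$ and $h=Q(t)^{-1}f$.
\begin{itemize}
\item[(i)] If $f$ is supported in $[z,\infty)$, then $\|e^{(z-y)/2}h\|\le e^{4c_0t}\|f\|$.
\item[(ii)] If $f$ is supported in $(-\infty,z]$, then $\|e^{(y-z)/2}h\|\le e^{4c_0t}\|f\|$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Write $\|f\|_\theta=\|e^{\theta(z-y)}f\|$. The functions $f$ and $h$ belong to $L^2_\theta$ for $0\le\theta\le\frac12$. The function $g=\Gamma^{-1}f=e^{-tK_0}h$ is supported in $[z,\infty)$, so $\|g\|_{1/2}\le\|g\|_{1/4}$. By \eqref{c0} and the Cauchy--Schwarz inequality,
\[
\|h\|_{1/2}\le e^{c_0t}\|g\|_{1/2}\le e^{c_0t}\|g\|_{1/4}\le e^{2c_0t}\|h\|_{1/4}\le e^{2c_0t}\|h\|^{1/2}\,\|h\|_{1/2}^{1/2}.
\]
Since $\|h\|_{1/2}$ is finite and $\|h\|=\|f\|$, the claim follows.

(ii) Now $g=\Gamma^*f=e^{tK_0^*}h$ is supported in $(-\infty,z]$, and $K_0^*$ has norm at most $c_0$ on $L^2_{-1/4}$ and $L^2_{-1/2}$. The same argument applies with the reflected weights.
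\end{proof}

\subsection{The global bound}

\begin{lemma}\label{global}
We have $T^*=\infty$. For all $t\ge0$ and $x,y\in\R$,
\begin{gather}
0\le X(t,y)-y\le1+5c_0t,\label{disp}\\
\int_{\{x\le X\le x+1\}}\beta^4\,dy\le C(1+t)^2,\label{L4}
\end{gather}
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $t<T^*$.

\step1 Let $\chi_z$ be the indicator of $(-\infty,z)$. The functions $\chi_zr^2(t)$ and $\chi_z\Gamma(t)(\chi_ze^y)$ both solve $F_t=\chi_zVF$ in $L^2_{1/2}$, with the same initial value. Hence
\begin{equation}\label{tri}
\chi_z\Gamma(t)(\chi_ze^y)=\chi_zr^2(t).
\end{equation}
Call this function $f$. By \eqref{XU}, $\|f\|^2=\frac12e^{2X(t,z)}$. By Lemma \ref{cone}(ii) and \eqref{c0},
\[
\|f\|^2=\big\langle Q^{-1}f,\,e^{tK_0}(\chi_ze^y)\big\rangle\le e^{5c_0t}\|f\|\,\|e^{(z-y)/2}\chi_ze^y\|=e^{5c_0t+z}\|f\| .
\]
This proves \eqref{disp}.

\step2 Let $E=\{y:x\le X\le x+1\}$ and $E'=\{y:x-2\le X\le x-1\}$. By \eqref{disp}, both sets lie in an interval $[y_-,y_+]$ of length at most $C(1+t)$.

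Let $f\in L^2$ be supported in $[y_-,y_+]$, and let $h=Q^{-1}f$. On the interval $[y_--8c_0t,\,y_++8c_0t]$ we use $\|h\|=\|f\|$ and $\|p_0\|_{L^2_{\ul}}\le C$. To the left of it, Lemma \ref{cone}(i) gives
\[
\int_{-\infty}^{y_--8c_0t}|p_0h|\,dy\le e^{4c_0t}\|f\|\Big(\int_{-\infty}^{y_--8c_0t}p_0^2\,e^{y-y_-}dy\Big)^{1/2}\le C\|f\| .
\]
Lemma \ref{cone}(ii) gives the same bound on the right. Thus
\[
\int|p_0\,Q^{-1}f|\,dy\le C(1+t)^{1/2}\|f\| .
\]
Recall that $K_0=B(0)+V(0)$ and $|V(0)(y,z)|\le|p_0(y)p_0(z)|$. Therefore, if $f$ and $g$ are supported in $[y_-,y_+]$,
\begin{equation}\label{matrix}
|\langle g,K(t)f\rangle|=|\langle Q^{-1}g,K_0Q^{-1}f\rangle|\le C(1+t)\|f\|\,\|g\| .
\end{equation}

Take $f=\beta^2\mathbf 1_E$ and $g=\alpha^2\mathbf 1_{E'}$. Then $\|g\|^2=\int_{E'}X_y\,dy=1$. Since $E'$ lies to the left of $E$,
\[
\langle g,K(t)f\rangle=\frac12\int_{E'}\int_Ee^{X(y)-X(z)}\alpha^4(y)\beta^4(z)\,dz\,dy\ge\frac{e^{-3}}2\|f\|^2 .
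\]
Together with \eqref{matrix} this gives $\|f\|\le C(1+t)$, which is \eqref{L4}.

\step3 Split the integrals defining $U$ and $A_\pm$ into sets of the form $E$, on each of which $\int\alpha^4\,dy=1$. H\"older's inequality and \eqref{L4} give
\begin{equation}\label{UA}
|U|\le C(1+t)^{1/2},\qquad |A_\pm|\le C(1+t)^{3/2},\qquad \int_Eb^4\,dy\le C(1+t)^2 .
\end{equation}
The two integrals in \eqref{semi2} equal $e^{X-y}U$ and $e^{y-X}A_+$. They are therefore bounded on bounded time intervals. By Gronwall's inequality so is the norm of $(r,s)$ in $\mathcal B$, and $T^*=\infty$.
\end{proof}

\subsection{Inverse transformation}

We now prove all assertions of Theorem \ref{main} except uniqueness.

\step1 For fixed $t$, the map $X(t,\cdot)$ is locally absolutely continuous, nondecreasing and onto. It sends $\{\alpha=0\}$ to a null set, and it is one-to-one on $\{\alpha\ne0\}$ after a null set is removed. So $w(X)=b/\alpha$ defines a function $w$ almost everywhere, and
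\begin{equation}\label{push}
\int w^j\varphi\,dx=\int_{\{\alpha\ne0\}}\alpha^{4-j}b^j\varphi(X)\,dy,\qquad 0\le j\le4 .
\end{equation}
For $j\le3$ the restriction to $\{\alpha\neq0\}$ can be dropped. In particular, the increment of $U$ between two labels is the integral of $w$ between their images. Hence
\[
u(t,X(t,y))=U(t,y)
\]
defines a function with $u_x=w$, and $A_\pm$, $H$, $R$ are the quantities of Section 2 for this function.

By \eqref{UA} and \eqref{scale} we obtain \eqref{upper}. H\"older continuity in $x$ follows from Sobolev's embedding. H\"older continuity in $t$ then follows because $X_t$ and $U_t$ are bounded on $[0,T]\times\R$.

\step2 Let $\mu_t$ be the image of $b^4\,dy$ under $X(t,\cdot)$. It is weakly continuous in $t$. By \eqref{push} its absolutely continuous part is $u_x^4\,dx$, and its singular part vanishes if $\mathcal Z_t=\{y:r(t,y)=0\}$ is a null set.

Suppose that, for some integer $k$, infinitely many $t\in[0,k]$ satisfy $|\mathcal Z_t\cap[-k,k]|\ge1/k$. Then some $y$ belongs to infinitely many of these sets. This is impossible, since $r(\cdot,y)$ is analytic and $r(0,y)\ne0$. So $\mathcal Z_t$ is null for all but countably many $t$, which proves Part 2.

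\step3 For $\varphi\in C^1_c$, \eqref{lag} and \eqref{push} give
\begin{align*}
\frac d{dt}\int U\varphi(t,X)\alpha^4\,dy&=\int\big[H\varphi+u(\varphi_t+u^2\varphi_x)+2u^2u_x\varphi\big]dx=\int\big[u\varphi_t+(H-u^2u_x)\varphi\big]dx,\\
\frac d{dt}\int\varphi(t,X)\,b^4\,dy&=\int(\varphi_t+u^2\varphi_x)\,d\mu_t+\int4Ru_x^3\varphi\,dx .
\end{align*}
Integrating in time and using Step 2, we see that $u$ is a global conservative solution.

\step4 Let $\tilde u$ be the solution built from another datum of norm at most $1$. Fix $T$ and $\theta\in\{0,\frac12\}$, and put
\[
\delta(t)=\sup_xe^{-\theta|x|}\big(\|\rho-\tilde\rho\|_{L^4(x,x+1)}+\|\sigma-\tilde\sigma\|_{L^4(x,x+1)}\big).
\]
Both solutions are bounded in $\mathcal B$ on $[0,T]$, by a constant depending only on $T$. So the corresponding integrals in \eqref{semi2} differ by at most $C_Te^{\theta|y|}\delta(t)$, and Gronwall's inequality gives $\delta(t)\le C_T\delta(0)$. From \eqref{XU} and $X,\tilde X\ge y$ we get
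\[
|X-\tilde X|+|U-\tilde U|\le C_Te^{\theta|y|}\delta(0).
\]
Since $|u-\tilde u|(t,X)\le|U-\tilde U|+C_T|X-\tilde X|^{3/4}$, Part 3 follows.

\step5 If $h\in L^2_{1/2}\cap L^2_{-1/2}$, then $p_t=-Bp$ and the antisymmetry of $B$ give
\begin{equation}\label{pQ}
\langle p(t),Q(t)h\rangle=\langle p_0,h\rangle .
\end{equation}
If $u_0\in H^1$, it follows that $p(t)=Q(t)p_0$. Then $\|u(t)\|_{H^1}^2=\int(u+u_x)^2dx=\|p(t)\|^2$ is constant. This completes Part 1.

By \eqref{tri} and the triangularity of $\Gamma^{\pm1}$, the operator $\Gamma$ maps the functions $g$ admitted in Part 4 onto the functions in $L^2_{1/2}$ that equal $r^2(t)$ on $(-\infty,z)$. Also $\|e^{tK_0}g\|=\|\Gamma g\|$, whether these norms are finite or not. So the unique minimizer is $h=Q^{-1}(\chi_zr^2(t))$. It satisfies $2\|h\|^2=e^{2X(t,z)}$ and, by \eqref{pQ}, $\langle p_0,h\rangle=I(t,z)$. Now \eqref{XU} gives \eqref{formula}. The formula is invariant under \eqref{scale}, so it holds for every $M$.

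\section{Proof of uniqueness}

Let $u$ be any conservative solution on $[0,T]$. We show that it comes from a solution of \eqref{semi} in $\mathcal B$. In this section constants may depend on $T$ and on $\sup_t\|u(t)\|_*$.

\step1 Put $\nu=1+u_x^4$ and $G(t,x)=\int_0^x(2uu_x+4Ru_x^3)\,dx'$. By \eqref{Hx} and \eqref{basic},
\begin{equation}\label{lip}
|G|\le C(1+|x|),\qquad |G_x|+|H_x|+|u_x|\le C\nu .
\end{equation}
Consider the vector field equal to $(\nu,u^2\nu-G)$ for $0<t<T$ and to $(\nu(0,\cdot),0)$ for $t<0$. By \eqref{bal} it is divergence free. Hence there is $\eta\in W^{1,1}_{\loc}$ such that
\[
\eta_x=\nu,\qquad \eta_t+u^2\eta_x=G\quad(t>0),\qquad \eta(0,x)=\int_0^x(1+u_{0,x}^4)\,dx' ,
\]
and $t\mapsto\eta(t,\cdot)$ is Lipschitz into $L^1_{\loc}$.

Call $t$ \emph{regular} if $\eta(t,\cdot)$ is locally absolutely continuous with derivative $\nu(t,\cdot)$. Almost every $t$ is regular, and so is $t=0$. By continuity, $\eta(t,x)-x$ is nondecreasing in $x$ for every $t$. The generalized inverse $\hat x(t,\xi)$ of $\eta(t,\cdot)$ is therefore $1$-Lipschitz in $\xi$ and jointly continuous.

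Write $\hat f(t,\xi)=f(t,\hat x(t,\xi))$. By \eqref{lip}, at regular times $\hat u$, $\hat G$ and $\hat H$ are uniformly Lipschitz in $\xi$, and $|\hat G|\le C(1+|\xi|)$.

\step2 We claim that, in the sense of distributions,
\begin{equation}\label{transport}
\hat x_t+\hat G\hat x_\xi=\hat u^2,\qquad \hat u_t+\hat G\hat u_\xi=\hat H .
\end{equation}
Let $\phi\in C_c^\infty((0,T)\times\R)$ and $\Phi(t,\xi)=\int_{-\infty}^\xi\phi$. By the chain rule,
\[
(\partial_t+u^2\partial_x)\big[\Phi(t,\eta)\big]=(\Phi_t+\hat G\phi)(t,\eta).
\]
Differentiate this identity in $x$. The result involves only compactly supported integrable functions, so it may be tested against any locally Lipschitz function $f$:
\begin{equation}\label{test}
\iint f\,\big[\phi_t+(\hat G\phi)_\xi\big](t,\eta)\,\nu\,dx\,dt=-\iint(f_t+u^2f_x)\,\phi(t,\eta)\,\nu\,dx\,dt .
\end{equation}
Taking $f=x$ and using $d\xi=\nu\,dx$ gives the first equation in \eqref{transport}.

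For the second, take $f=\omega_\varepsilon*u$, where $\omega_\varepsilon$ is a standard mollifier in $x$. This function is Lipschitz in $(t,x)$, and
\[
f_t+u^2f_x=\omega_\varepsilon*H+\int\omega_\varepsilon(x-x')\big(u^2(x)-u^2(x')\big)u_x(x')\,dx' .
\]
The last integral is at most $C\varepsilon^{3/4}\varepsilon^{-1/4}$ in absolute value, and $\omega_\varepsilon*H\to H$ pointwise and boundedly. Letting $\varepsilon\to0$ in \eqref{test} proves the claim. In particular, $\hat x$ and $\hat u$ are locally Lipschitz in $(t,\xi)$.

\step3 Let $\Xi(t,Y)$ solve $\Xi_t=\hat G(t,\Xi)$ with $\Xi(0,Y)=Y$. The map $(t,Y)\mapsto(t,\Xi)$ is a locally bi-Lipschitz homeomorphism of $[0,T]\times\R$, and $C^{-1}\le\Xi_Y\le C$. By \eqref{transport}, the locally Lipschitz functions $X=\hat x(t,\Xi)$ and $U=\hat u(t,\Xi)$ satisfy
\begin{equation}\label{char}
X_t=U^2,\qquad U_t=H(t,X),\qquad \Xi_t=G(t,X).
\end{equation}

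Put $w=u_x(t,X)$ and $M_j=w^jX_Y$ for $0\le j\le4$. At regular times, for almost every $Y$,
\[
M_0>0,\qquad M_1=U_Y,\qquad M_4=\Xi_Y-X_Y,\qquad |M_j|\le M_0+M_4\le C .
\]
Integrate \eqref{char} in $t$, differentiate in $Y$, and use \eqref{Hx}. We find that, for almost every $Y$, the functions $M_0,M_1,M_4$ have Lipschitz representatives in $t$, take their initial values, and satisfy
\begin{equation}\label{mom}
\partial_tM_j=\tfrac{4-j}2\,UM_{j+1}+jRM_{j-1}
\end{equation}
for $j=0,1,4$.

For almost every $Y$ the closed set $\mathcal N=\{t:M_0=0\}$ is null, by Fubini's theorem, and $M_1^4=M_0^3M_4$ for all $t$, by continuity. Off $\mathcal N$, the quotient $w=M_1/M_0$ is locally Lipschitz and $w_t=R-\frac12Uw^2$. Hence $M_2=w^2M_0$ and $M_3=w^3M_0$ also satisfy \eqref{mom} there, and have bounded derivatives. Since $|M_2|+|M_3|\le CM_0^{1/4}$, they extend continuously by zero to $\mathcal N$. They are therefore Lipschitz on $[0,T]$, and \eqref{mom} holds almost everywhere for all five indices.

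Now let $(\alpha,b)$ solve $\alpha_t=\frac12Ub$, $b_t=R\alpha$ with initial value $(1,w(0,Y))$. The functions $M_0(0,Y)\alpha^{4-j}b^j$ solve the linear system \eqref{mom} with the same initial values as $M_j$. So they are equal to $M_j$.

\step4 Relabel the characteristics by $y=X(0,Y)$. This change of variables and its inverse are locally absolutely continuous, and $dy=M_0(0,Y)\,dY$. By Step 3, all the relations \eqref{lag} hold. Moreover $X-y$ is bounded, and $|\alpha|+|b|\le C(1+|u_{0,x}(y)|)$. As shown in Section 3, the pair $(r,s)$ defined by \eqref{rs} then solves \eqref{semi}, and it is a Lipschitz curve in $\mathcal B$. Such a solution is unique. Since it determines $X$ and $U$ by \eqref{XU}, the function $u$ is the solution of Section 4. This completes the proof of Theorem \ref{main}. \qed

\section{Proof of the growth law}

\subsection{Multipeakon formulas}

Let $\lambda_1,\dots,\lambda_n$ and $\gamma_1,\dots,\gamma_n$ be parameters, and put $\kappa_i=1/\lambda_i$. For $E\subset\{1,\dots,n\}$ set
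\[
\lambda_E=\prod_{i\in E}\lambda_i,\qquad \tau_E(t)=\prod_{i\in E}\gamma_ie^{\kappa_it}\prod_{\substack{l,i\in E\\ l<i}}\frac{(\lambda_i-\lambda_l)^2}{\lambda_i+\lambda_l}.
\]
With empty sums equal to $0$ and empty products equal to $1$, define
\begin{gather*}
S_k=\sum_{|E|=k}\tau_E,\qquad S_k^\pm=\sum_{|E|=k}\tau_E\lambda_E^{\pm1},\\
Z_k^-=S_k^-S_k-S^-_{k+1}S_{k-1},\qquad Z_k^+=S_kS_k^+-S_{k+1}S_{k-1}^+ .
\end{gather*}

We use the following result of Hone, Lundmark and Szmigielski \cite{HLS}, with the peakons numbered from the right. If the $\lambda_i$ are distinct and positive and the $\gamma_i$ are positive, then
\begin{equation}\label{HLS}
e^{2x_k}=\frac{Z_k^-}{Z_{k-1}^+},\qquad m_ke^{-x_k}=\frac{Z_{k-1}^+}{S_kS_{k-1}},\qquad 1\le k\le n,
\end{equation}
defines a solution with $x_1>\dots>x_n$ of the peakon system
\[
\dot x_k=u(x_k)^2,\qquad \dot m_k=-m_ku(x_k)\,\frac{u_x(x_k+)+u_x(x_k-)}2,\qquad u=\sum_km_ke^{-|x-x_k|}.
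\]
This system is the condition for $u$ to solve \eqref{weak}. The energy is
\begin{equation}\label{energy}
\|u\|_{H^1}^2=2\sum_{k,l}m_km_le^{-|x_k-x_l|}=2\sum_i\kappa_i .
\end{equation}
We also need the identity
\begin{equation}\label{jacobi}
Z_k^-Z_k^+-Z_{k+1}^-Z_{k-1}^+=S_k^4,\qquad 1\le k\le n .
\end{equation}
It is Jacobi's determinant identity for the Cauchy bimoment determinants, whose values $2^{-k}Z_k^\pm$ and $2^{-k}S_k^2$ are computed in \cite[Section 2]{Ch}.

For ordered positions, the peakon system and \eqref{energy} are rational in the variables $e^{2x_k}$ and $m_ke^{-x_k}$. So all these statements are identities between rational functions of $\lambda_i$ and $\gamma_ie^{\kappa_it}$. They remain true for complex parameters $(\lambda_i,\gamma_i)$ that occur in conjugate pairs, on any time interval where $Z_k^\pm>0$ and $S_k\ne0$ for $1\le k\le n$; compare \cite{KL}. The ordering of the $x_k$ then follows from \eqref{jacobi}.

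On such an interval $u$ is a conservative solution. Indeed, it is Lipschitz, the balance law holds classically off the curves $x_k(t)$, and these curves contribute no jump term because they move with speed $u^2$.

\subsection{Proof of Theorem \ref{sharp}}

\step1 \emph{Focusing.} Let the $\kappa_i$ be distinct, have positive real parts, and occur in conjugate pairs. Choose
\begin{equation}\label{gamma}
\gamma_i=2\prod_{l\ne i}\frac{\kappa_i+\kappa_l}{\kappa_i-\kappa_l},\qquad c_i=\kappa_i\gamma_i,\qquad c=\sum_i\kappa_i .
\end{equation}
The $c_i$ are the coefficients of the reproducing kernel at $t=0$ for the span of the $e^{\kappa_it}$ in $L^2(-\infty,0)$, which is classical in the theory of M\"untz systems \cite{BEZ}. By partial fractions,
\[
\sum_i\frac{c_i}{z+\kappa_i}=1-\prod_i\frac{z-\kappa_i}{z+\kappa_i}.
\]
Hence $\sum_ic_i/(\kappa_i+\kappa_l)=1$ for every $l$, and $\sum_ic_i=2c$. Expanding the definition of $Z_1^-$ gives
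\begin{equation}\label{Z1}
Z_1^-(t)=2\sum_{i,l}\frac{c_ic_l}{\kappa_i+\kappa_l}\,e^{(\kappa_i+\kappa_l)t},\qquad\text{so}\qquad Z_1^-(0)=4c,\quad \dot Z_1^-(0)=8c^2 .
\end{equation}

Suppose that $Z_k^\pm>0$ and $S_k\neq0$ for $1\le k\le n$ at some time $t_0<0$. Let $v$ be the global conservative solution that starts from the multipeakon \eqref{HLS} at time $t_0$, and let $X(t)$ be its characteristic, as constructed in Section 4, through $x_1(t_0)$. By uniqueness, $v$ equals the multipeakon for a short time. Since the multipeakon is Lipschitz, $X(t)=x_1(t)$ during that time, that is, $e^{2X(t)}=Z_1^-(t)$. Both sides are analytic, so this holds for all $t\ge t_0$.

At $x_0=X(0)$ we get $v(0,x_0)^2=\dot X(0)=c$. By \eqref{energy} and the conservation of the $H^1$ norm,
\[
\big\|v(0,\cdot)-v(0,x_0)e^{-|\cdot-x_0|}\big\|_{H^1}^2=\|v(0,\cdot)\|_{H^1}^2-2v(0,x_0)^2=0 .
\]
So $v(0,\cdot)$ is a single peakon of speed $c$. It remains to choose the $\kappa_i$ so that $v(t_0)$ is bounded and $|t_0|$ is of order $n$.

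\step2 \emph{Choice of the spectrum.} Let $n=2N$ and
\[
\kappa_{2j-1}=a_j+\mathrm i\big(1+\{j\sqrt2\}\big),\qquad \kappa_{2j}=\overline{\kappa_{2j-1}},\qquad 1\le j\le N,
\]
where $\{\cdot\}$ is the fractional part and $a=(a_j)\in[1,2]^N$ is to be chosen. Then $c\ge2N$. In Steps 2--4, $C$ and the constants in $O(\cdot)$ and $\asymp$ are absolute. Put
\[
g_{il}=-\log\Big|\frac{(\lambda_i-\lambda_l)^2}{\lambda_i+\lambda_l}\Big|=-2\log|\kappa_i-\kappa_l|+O(1).
\]
The distance from $q\sqrt2$ to $\mathbb Z$ is at least $1/(4q)$ for every integer $q\ge1$. Hence $|\im\kappa_i-\im\kappa_l|\ge1/(4|i-l|)$, and the numbers $\im\kappa_l$ with $|l-i|\le h$ are $1/(8h)$-separated. Since $\sum_{q\le8h}\log(8h/q)\le8h$, we get
\begin{equation}\label{window}
\sum_{0<|l-i|\le h}|g_{il}|\le Ch\qquad\text{for all }i\text{ and all integers }h\ge1 .
\end{equation}

Write $[k]=\{1,\dots,k\}$, and define
\[
\ell_i(t)=\log|\gamma_i|+t\re\kappa_i-\sum_{l<i}g_{il},\qquad\text{so that}\qquad |\tau_{[k]}|=e^{\ell_1+\dots+\ell_k}.
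\]
By conjugation symmetry, $\ell_{2j}=\ell_{2j-1}-g_{2j,2j-1}=\ell_{2j-1}+O(1)$. By \eqref{gamma} and \eqref{window}, $\ell_{2j-1}(t)=F_j(a)+ta_j$, where $F_j$ is continuous on $[1,2]^N$ and $|F_j|\le C_1N$ with an absolute constant $C_1$.

Let $d\ge1$ be a large absolute constant, fixed below, and let $T=2(C_1+d)N$. The map
\[
a\mapsto\Big(\frac32+\frac{F_j(a)+dj}T\Big)_{1\le j\le N}
\]
sends $[1,2]^N$ into itself. Let $a$ be a fixed point, which exists by Brouwer's theorem. Then $\ell_{2j-1}(-T)=-\frac32T-dj$, and so
\begin{equation}\label{ell}
\ell_i(t)=-\tfrac32T-d\lceil i/2\rceil+O(1)\qquad\text{for }t\in[-T-\pi,-T].
\end{equation}
From now on $t$ lies in this interval.

\step3 \emph{The dominant terms.} Let $|E|=k$. Let $\mathcal I$ be the set of pairs $l<i$ with $l\notin E$ and $i\in E$, and let $D=|\mathcal I|=\sum_{i\in E}i-\sum_{i\le k}i$. Then
\[
\log|\tau_E|=\sum_{i\in E}\ell_i+\sum_{(l,i)\in\mathcal I}g_{il}.
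\]
Let $n_i$ be the number of pairs in $\mathcal I$ with second entry $i$, and $n'_l$ the number with first entry $l$. If $(l,i)\in\mathcal I$, each index between $l$ and $i$ contributes to $n_i$ or to $n_l'$. So $i-l\le2\max(n_i,n_l')$. By \eqref{window},
\[
\sum_{(l,i)\in\mathcal I}|g_{il}|\le\sum_{i\in E}\ \sum_{0<|l-i|\le2n_i}|g_{il}|+\sum_{l\notin E}\ \sum_{0<|i-l|\le2n'_l}|g_{il}|\le CD .
\]

Match the elements $i$ of $E\setminus[k]$ with the elements $l$ of $[k]\setminus E$. There are at most $D$ matched pairs, and their differences $i-l$ add up to $D$. Each pair satisfies $\lceil i/2\rceil-\lceil l/2\rceil\ge(i-l)/3$, except for $(l,i)=(k,k+1)$ when $k$ is odd. Therefore \eqref{ell} gives
\[
|\tau_E\lambda_E^e|\le e^{(C-d/6)D}\,|\tau_{[k]}\lambda_{[k]}^e|,\qquad e=0,\pm1,
\]
unless $k$ is odd and $E=[k-1]\cup\{k+1\}$. In that case $\tau_E\lambda_E^e$ is the complex conjugate of $\tau_{[k]}\lambda_{[k]}^e$.

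The set $E$ is determined by the partition $(n_i)_{i\in E}$ of $D$, so at most $2^D$ sets have a given $D$. Summing, and writing $S_k^e$ for $S_k$ or $S_k^\pm$, we obtain
\begin{equation}\label{dom}
S_k^e=O\big(\epsilon|\tau_{[k]}\lambda_{[k]}^e|\big)+\begin{cases}\tau_{[k]}\lambda_{[k]}^e,&k\text{ even},\\[1mm] 2\re\big(\tau_{[k]}\lambda_{[k]}^e\big),&k\text{ odd},\end{cases}
\end{equation}
where $\epsilon=e^{-d/6}$ and $d$ is large.

We claim that, for $d$ large enough,
\begin{equation}\label{Zk}
Z_k^\pm\asymp|\tau_{[k]}|^2|\lambda_{[k]}|^{\pm1},\qquad 1\le k\le n .
\end{equation}
Let $k$ be even. Then $\tau_{[k]}$ is real and $\lambda_{[k]}>0$. For $k<n$ we have $|\tau_{[k+1]}\tau_{[k-1]}|=e^{\ell_{k+1}-\ell_k}\tau_{[k]}^2\le Ce^{-d}\tau_{[k]}^2$, while for $k=n$ the second term in $Z_k^\pm$ vanishes. So \eqref{Zk} follows from \eqref{dom}.

Let $k$ be odd, and put $\zeta=\tau_{[k]}/\tau_{[k-1]}$. Then $\tau_{[k+1]}=-2\tau_{[k-1]}|\zeta|^2(\im\lambda_k)^2/\re\lambda_k$. With $\varkappa=\lambda_k^{\pm1}$, \eqref{dom} gives
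\[
Z_k^\pm=\tau_{[k-1]}^2\lambda_{[k-1]}^{\pm1}\Big[2\re(\varkappa\zeta^2)+\frac{2|\varkappa|^2}{\re\varkappa}|\zeta|^2+O(\epsilon|\zeta|^2)\Big].
\]
Since $|\varkappa|\asymp1$ and $\sqrt5/2\le|\varkappa|/\re\varkappa\le\sqrt5$, the bracket is comparable to $|\zeta|^2$. This proves the claim.

\step4 \emph{The initial datum is bounded.} By \eqref{dom}, $S_k\ne0$ for even $k$. For odd $k$, the argument of $\tau_{[k]}(t)$ turns with angular speed at least $1$. So $\tau_{[k]}$ is real at some time in $[-T-\pi,-T]$, and $S_k\ne0$ at that time. The $S_k$ are analytic, hence there is $t_0\in[-T-\pi,-T]$ at which none of them vanishes. Let $v_0$ be the multipeakon \eqref{HLS} at time $t_0$.

By \eqref{Zk}, $x_k=\ell_k-\log|\lambda_{[k]}|+O(1)$. By \eqref{ell}, $x_k-x_{k+2}=d+O(1)$. We now fix $d$ so large that the preceding estimates hold and $x_k-x_{k+2}>1$.

The function $v_0+v_{0,x}$ vanishes for $x>x_1$. For $x_{k+1}<x<x_k$, where $x_{n+1}=-\infty$, a telescoping sum gives
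\[
v_0+v_{0,x}=2e^x\sum_{j\le k}m_je^{-x_j}=2e^x\sum_{j\le k}\Big(\frac{S_{j-1}^+}{S_j}-\frac{S_{j-2}^+}{S_{j-1}}\Big)=2e^x\,\frac{S_{k-1}^+}{S_k}.
\]
By \eqref{jacobi}, $e^{2x_k}-e^{2x_{k+1}}=S_k^4/(Z_{k-1}^+Z_k^+)$. The possibly small factor $S_k$ therefore cancels:
\[
\int_{x_{k+1}}^{x_k}(v_0+v_{0,x})^4\,dx=4\Big(\frac{S^+_{k-1}}{S_k}\Big)^4\big(e^{4x_k}-e^{4x_{k+1}}\big)\le\frac{8Z_k^-(S_{k-1}^+)^4}{(Z_{k-1}^+)^2Z_k^+}\le C .
\]
The last inequality uses \eqref{dom} and \eqref{Zk}. A unit interval meets at most three of the intervals $(x_{k+1},x_k)$, so $\|v_0\|_*\le C$ by \eqref{basic}. Together with Step 1, this proves Part 1 with $t_N=|t_0|$.

\step5 \emph{Generic growth.} We first show that for every $t\ge0$ some datum in $\mathcal S$ has a solution of amplitude at least $c_*\sqrt{1+t}$ at time $t$. For $t\le C_*^3$ take the constant solution $1$. For larger $t$, take $N=\lfloor t/C_*^3\rfloor$ and rescale the solution of Part 1 by \eqref{scale} with $a^2=t_N/t\le C_*^{-2}$. The new datum lies in $\mathcal S$, and at time $t$ the square of the amplitude is at least $2N^2/t\ge t/(2C_*^6)$.

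Let $\mathcal G$ be the set of $u_0\in\mathcal S$ whose translates are dense in $\mathcal S$. By mollifying, multiplying by a constant slightly less than $1$ and cutting off slowly, one sees that $C_c^\infty\cap\mathcal S$ is dense in $\mathcal S$. If $\phi,\psi\in C_c^\infty\cap\mathcal S$, then $\phi+\psi(\cdot-z)$ lies in $\mathcal S$ for large $z$. As $z\to\infty$ it tends to $\phi$, while a translate of it tends to $\psi$. So for each nonempty open $\mathcal O\subset\mathcal S$, the data having a translate in $\mathcal O$ form a dense open set. By Baire's theorem, $\mathcal G$ is a dense $G_\delta$. It contains smooth functions: place the members of a dense sequence in $C_c^\infty\cap\mathcal S$ along the line with gaps tending to infinity.

Let $u_0\in\mathcal G$, and let $v$ be any solution with datum in $\mathcal S$. By Part 3 of Theorem \ref{main}, $v(t,\cdot)$ is a locally uniform limit of translates of $u(t,\cdot)$. Thus $\|u(t)\|_{L^\infty}\ge\|v(t)\|_{L^\infty}$ for every $t$, which gives the lower bound in Part 2. The upper bound is \eqref{upper}, after enlarging $C_*$. \qed

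\begin{remark}\label{rem}
In Definition 1.1 of the arXiv version of \cite{CCL}, the balance law is imposed on a measure whose singular part is unrestricted. That condition does not single out one solution. Take the solution $v$ of Theorem \ref{sharp} up to time $t_N$. Continue it as a traveling peakon, and transport the singular part of $\mu_{t_N}$ along the characteristics of this peakon. The measure-valued balance law still holds. The result is not $v$, because along the crest $e^{2X}$ is now a multiple of $e^{2ct}$, whereas all exponents in \eqref{Z1} have real part less than $2c$. Condition \eqref{bal} excludes this second continuation.
\end{remark}

\end{document}
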